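# The ⋆-vertex-reinforced jump process on infinite graphs: mixing measure and phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sabot and Tarrès proved that on a finite graph the randomized ⋆-VRJP is an explicit mixture of Yaglom reversible Markov processes. We extend this theorem to infinite graphs and prove a phase transition. On periodic graphs, the process is transient for large weights in dimension at least three. It is recurrent for small weights if every vertex equals its dual or has an edge to it. In dimension two it is recurrent for all weights if some vertex is self-dual. We also extend the Sabot–Tarrès description of the non-randomized process from almost every choice of weights to every choice.

## 1. Setting and results

Let $(V,E)$ be a locally finite, strongly connected directed graph without loops, with an involution $i\mapsto i^*$ such that $(i,j)\in E\iff(j^*,i^*)\in E$. The weights $W_{ij}=W_{j^*i^*}$ are positive on $E$ and zero elsewhere.

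The ⋆-VRJP jumps from $i$ to $j$ at rate $W_{ij}e^{T_i(t)+T_{j^*}(t)}$, where $T$ is its local time. Its law from $o$ is $P^W_o$. We write $Z$ for the process run in the clock $\frac12\sum_i(e^{T_i+T_{i^*}}-1)$. Processes are considered up to their explosion time.

We call $[i]=\{i,i^*\}$ a *class* and put $V_0=\{i:i=i^*\}$. A set or function is *symmetric* if it is $*$-invariant. The distance $d$ is that of the underlying undirected graph. Put
$$\langle f,g\rangle=\sum_i f_{i^*}g_i,\qquad \mathcal A=\{a:a_{i^*}=-a_i\},\qquad W^a_{ij}=W_{ij}e^{a_i-a_j}\quad(a\in\mathcal A).$$

A *Gibbs measure* is a probability $\nu$ on $\mathcal A$ such that, for each finite symmetric $\Lambda$, the law of $a_\Lambda$ given $a_{\Lambda^c}$ has density proportional to $\exp(-\frac12\sum_{e\text{ touching }\Lambda}W_e^a)$. It is *integrable* if $m_i=\nu(e^{-a_i})<\infty$ for all $i$. The *randomized ⋆-VRJP* then has law
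$$m_o^{-1}\int e^{-a_o}P_o^{W^a}\,\nu(da).$$
For finite $V$ this is the definition of [ST]. Let $\nu_\Lambda$ be the above conditional law with $a_{\Lambda^c}=0$. A *wired limit* is a weak limit of $\nu_{\Lambda_n}$ with $\Lambda_n\uparrow V$.

### Previous results

The process was introduced in [BST]. For finite $V$, Sabot and Tarrès proved that the randomized $Z$ is a mixture of Markov processes, computed the mixing measure [ST, Theorem 4.2], and represented it by a random Schrödinger operator. They described the non-randomized process for Lebesgue-almost every $W$ [ST, Theorem 4.6] and left the case of every $W$ open [ST, Remark 4.7].

When $*$ is the identity, much more is known:

- the representation on infinite graphs [SZ];
- recurrence for small weights [DS, ST15, ACK, CZ];
- transience on $\mathbb Z^d$, $d\ge3$, for large weights [DSZ, ST15], with recent long-range results in [S26];
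- recurrence on $\mathbb Z^2$ [BHS, S21, KP], and monotonicity in the weights [P].

For the related, fully directed model of Dirichlet environments, transience in dimension $d\ge3$ is due to Sabot [S11]. I know of no representation, recurrence or transience theorem for the ⋆-VRJP on infinite strongly connected graphs with a nontrivial involution.

### New results

**Theorem A.** *Let $V$ be infinite and let $\nu$ be an integrable Gibbs measure.*

*(i) There is a unique law $\mathbb P$ of a pair $(\beta,\psi)$, with $\beta>0$ symmetric and $\psi\ge0$, such that $\hat G=\sum_{n\ge0}(\beta^{-1}W)^n\beta^{-1}$ has finite entries and*
$$\mathbb E\,e^{-\frac12\sum_i(\theta_i^2-1)\beta_i-\langle\zeta,\psi\rangle-\frac12\langle\zeta,\hat G\zeta\rangle}
=\Big(\prod_{i\in V_0}\theta_i^{-1}\Big)\,\nu\Big[e^{-\frac12\sum_{i,j}W^a_{ij}(\theta_i\theta_j-1)-\sum_i\zeta_i\theta_ie^{a_i}}\Big]\tag{1}$$
*for all symmetric $\theta\ge1$ and all $\zeta\ge0$ with $\theta-1$ and $\zeta$ finitely supported. Almost surely $(\beta-W)\psi=0$, so either $\psi\equiv0$ or $\psi>0$ everywhere.*

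*(ii) Let $\gamma$ be an independent $\chi^2_1$ variable, and set*
$$G(i,j)=\hat G(i,j)+\frac{\psi_i\psi_{j^*}}{\gamma},\qquad v=\sqrt{G(o,o^*)}\,\delta_o+\sqrt{G(o^*,o)}\,\delta_{o^*},\qquad\phi=Gv.$$
*Put $\kappa=1$ if $o=o^*$. Otherwise let $-\omega_1,-\omega_2$ be the $(o,o^*)$ and $(o^*,o)$ entries of $(G|_{[o]\times[o]})^{-1}$, and let $\kappa$ be the mean of $e^{-t}$ under the density proportional to $\exp(-\frac12\omega_1e^{2t}-\frac12\omega_2e^{-2t})$.*

*Then the randomized process $Z$ from $o$ is the mixture, under the probability $(\kappa/m_o)\,d\mathbb P$, of the Markov laws $P_o^\phi$ with rates $W_{ij}\phi_j/\phi_i$. These are Yaglom reversible, with invariant measure $\phi_i\phi_{i^*}$.*

*(iii) $P_o^\phi$ is recurrent if and only if $\psi\equiv0$.*

We say that $W=\lambda w$ has *bounded geometry* if, for some integer $\Delta\ge2$:

- at most $\Delta$ edges leave each vertex;
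- $\Delta^{-1}\le w_e\le\Delta$ on $E$;
- each $i$ has a directed path to $i^*$ of length at most $\Delta$.

Edges may be one-way.

**Theorem B.** *Let $V$ be infinite and assume bounded geometry. Wired limits exist and are integrable Gibbs measures. For every wired limit and every starting point, the randomized ⋆-VRJP has the following properties.*

*(a) Suppose that in the undirected graph with unit conductances, every vertex has effective resistance to infinity at most $R<\infty$. For $\lambda\ge\lambda_1(\Delta,R)$ we have $\sup_x\mathbb E\psi_x^{-2}<\infty$, and the process is a.s. transient.*

*(b) Suppose $(i,i^*)\in E$ for all $i\notin V_0$. There is $\lambda_0(\Delta)>0$ such that the process is a.s. recurrent for $\lambda\le\lambda_0$.*

*(c) Suppose the undirected graph is recurrent, its balls have uniformly polynomial growth, and $\sup_i d(i,V_0)<\infty$. Then the process is a.s. recurrent for every $\lambda>0$.*

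Call the model *periodic* if $\mathbb Z^d$ acts freely with finitely many orbits, preserving $w$ and commuting with $*$. Bounded geometry is then automatic. Part (a) applies to **every** periodic model with $d\ge3$, and part (c) to every periodic model with $d\le2$ and $V_0\ne\emptyset$.

For an example, take the graph of order-$k$ chains on $\mathbb Z^d$, modelled on [B]. Its vertices are nearest-neighbour paths $(x_1,\dots,x_k)$, its edges are shifts, and $*$ is reversal. For $k=2$ and $d\ge3$, both phases occur. For odd $k$ and $d=2$, the process is always recurrent. I do not know whether the hypothesis of (b), or the condition on $V_0$ in (c), can be removed.

The last result concerns finite $V$. Under $P_o^{W^a}$ the limit $U=\lim_t(a+T(t)-t/|V|)$ exists [ST, Lemma 2.1]. It lies in the set $\mathcal U$ of zero-sum vectors $u$ for which $\sum_jW_{ij}e^{u_{j^*}-u_{i^*}}$ is symmetric in $i$. Let $\bar\mu$ be the explicit law of $U$ for the randomized process [ST, Theorem 4.2], and let $n(a)$ be the density of $e^{-a_o}\nu(da)/m_o$.

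Let $P^u_i$ be the Markov law with rates $W_{jk}e^{u_{k^*}-u_{j^*}}$. For symmetric $\sigma>0$, with $\ell$ the local time of $Z$, put
$$\sigma_i(t)=\sigma_i+\ell_i(t)+\ell_{i^*}(t),\qquad B_i^\sigma(t)=\frac12\int_0^t\frac{1_{Z_r=i}-1_{Z_r=i^*}}{\sigma_i(r)}\,dr .$$
The limit $B^\sigma(\infty)$ exists $P_i^u$-a.s. [ST, Proposition 4.5].

**Theorem C.** *Under $P^u_i$, the vector $B^\sigma(\infty)$ has a density $f^u_i(\sigma,b)$ on $\mathcal A$ that is positive and continuous in $(\sigma,b)$. For every $W$, every $a\in\mathcal A$ and every event $\mathcal O$ determined by $Z_{[0,t]}$, with $\sigma(0)=1$,*
$$P_o^{W^a}(U\in du,\ \mathcal O)=\frac1{n(a)}E_o^u\Big[f^u_{Z_t}\Big(\sigma(t),\tfrac{u-u^*}2-a-B^1(t)\Big);\mathcal O\Big]\bar\mu(du).\tag{2}$$

Taking $a=0$ gives [ST, Theorem 4.6] for every $W$.

## 2. Finite-volume tools

Let $\Lambda$ be a finite set with an involution. Let $W_{ij}=W_{j^*i^*}\ge0$, with diagonal entries allowed, and let $\eta\ge0$. Assume that each $i$ has a path to $i^*$ or to the support of $\eta$.

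Let $\mathcal D$ be the set of symmetric $\beta$ for which $H=\beta-W$ is a nonsingular M-matrix. On $\mathcal D$ we have the path expansion $H^{-1}=\sum_n(\beta^{-1}W)^n\beta^{-1}$. Both $H$ and $H^{-1}$ are symmetric for $\langle\cdot,\cdot\rangle$. Define
$$I(\beta)=\tfrac12\sum_i\beta_i+\tfrac12\langle\eta,H^{-1}\eta\rangle,\qquad J(a)=\tfrac12\sum_{i,j}W^a_{ij}+\sum_i\eta_ie^{a_i}.$$
Let $\rho^{W,\eta}$ be the probability on $\mathcal D$ proportional to $e^{-I}(\det H)^{-1/2}d\beta$. Lebesgue measures use one coordinate per class, with $a=0$ on fixed points. We use three results of [ST].

**(F1)** [ST, Theorem 6.2.] For symmetric $\theta>0$,
$$\prod_{i=i^*}\frac{\theta_i}{\sqrt{2\pi}}\int_{\mathcal D} e^{-\frac12\sum\theta_i^2\beta_i-\frac12\langle\eta,H^{-1}\eta\rangle}\frac{d\beta}{\sqrt{\det H}}=\int e^{-\frac12\sum W_{ij}^a\theta_i\theta_j-\sum\eta_i\theta_ie^{a_i}}da<\infty .$$

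**(F2)** [ST, Proposition 6.7.] Let $K\subset\Lambda$ be symmetric and $L=\Lambda\setminus K$. Given $\beta_L$, the law of $\beta_K$ is $\rho^{\check W,\check\eta}$, where
$$\check W=W_{KK}+W_{KL}(H_{LL})^{-1}W_{LK},\qquad\check\eta=\eta_K+W_{KL}(H_{LL})^{-1}\eta_L .$$
With $\check H=\beta_K-\check W$, Schur's formula gives $(H^{-1})_{KK}=\check H^{-1}$ and $(H^{-1}\eta)_K=\check H^{-1}\check\eta$.

**(F3)** On a finite strongly connected graph, sample $\beta$ from $\rho^{W,0}$ and define $\phi,\kappa$ from $G=H^{-1}$ as in Theorem A. Then
$$\nu\big[e^{-a_o}P_o^{W^a}(Z\in\cdot)\big]=\rho^{W,0}\big[\kappa P_o^\phi(\cdot)\big].$$
Moreover, $\kappa$ is a conditional expectation of a variable distributed as $e^{-a_o}$ under $\nu$.

This restates [ST, Theorems 4.2 and 7.8, Proposition 6.7]. Those results say that the total jump rates off $[o]$ have the law of $\beta_{V\setminus[o]}$ tilted by $\kappa$. By [ST, Lemma 7.9], these rates determine the environment. The environment is $\phi$, because $v$ is an eigenvector of $G|_{[o]\times[o]}$, so that $W\phi/\phi=\beta-v/\phi$ is symmetric and equals $\beta$ off $[o]$.

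Now let $V$ be infinite and let $\Lambda\subset V$ be finite and symmetric. Given boundary values $a_{\Lambda^c}$, put $\eta_i=\sum_{j\notin\Lambda}W_{ij}e^{-a_j}$ and sample $\beta_\Lambda$ from $\rho^{W_{\Lambda\Lambda},\eta}$. Set
$$G^\Lambda=(\beta_\Lambda-W_{\Lambda\Lambda})^{-1},\qquad\psi^\Lambda=G^\Lambda\eta\ \text{ on }\Lambda,\qquad\psi^\Lambda=e^{-a}\ \text{ off }\Lambda.$$
Write $\mathbb P_\Lambda$ for the resulting law when $a_{\Lambda^c}$ is sampled from $\nu$, and $\mathbb P^0_\Lambda$ when $a_{\Lambda^c}=0$.

Dividing (F1) at $(\theta,\eta+\zeta)$ by (F1) at $(1,\eta)$ gives:

**(F4)** For $\theta-1$ and $\zeta$ supported in $\Lambda$, identity (1) holds for $(\beta,G^\Lambda,\psi^\Lambda)$ with both sides conditioned on any boundary values $a_{\Lambda^c}$.

## 3. Proof of Theorem A

The scheme is that of [SZ], with the Gibbs measure supplying the boundary condition.

**(i)** By (F4) with $\zeta=0$, the laws of $\beta_\Lambda$ under $\mathbb P_\Lambda$ are consistent. They define a field $\beta$, and $G^\Lambda\uparrow\hat G$.

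Take $\theta=1$ and $\zeta=t(\delta_{i^*}+\delta_j)$. The right side of (1) does not depend on $\Lambda$ and tends to $1$ as $t\downarrow0$. Hence $\psi_i^\Lambda$ and $G^\Lambda(i,j)$ are tight. So $\hat G$ is finite, and every subsequential limit $(\beta,\psi)$ satisfies (1) and $(\beta-W)\psi=0$.

For fixed $\zeta$, varying $\theta$ in (1) determines the measure
$$\mathbb E\big[e^{-\langle\zeta,\psi\rangle-\frac12\langle\zeta,\hat G\zeta\rangle};\ \beta\in\cdot\,\big].\tag{3}$$
Since $\hat G$ is a function of $\beta$, this determines the conditional Laplace transform of $\psi$ given $\beta$. Uniqueness follows, and so does the convergence in law of $(\beta,G^\Lambda,\psi^\Lambda)$.

**(ii)** Condition on $a_{\Lambda^c}$ and collapse $\Lambda^c$ to a self-dual vertex $\partial$, with $W_{i\partial}=W_{\partial i^*}=\eta_i$. This finite graph is strongly connected. Until it leaves $\Lambda$, our process is the randomized ⋆-VRJP on this graph.

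By Schur's formula, under the law $\rho^{W,0}$ of this graph, $\gamma=\beta_\partial-\langle\eta,G^\Lambda\eta\rangle$ is $\chi_1^2$ and independent of $\beta_\Lambda\sim\rho^{W_{\Lambda\Lambda},\eta}$. The Green function on $\Lambda$ is $G^\Lambda(i,j)+\psi_i^\Lambda\psi_{j^*}^\Lambda/\gamma$.

Let $\mathcal O$ depend on the first $n$ jumps and holding times of $Z$. For large $\Lambda$, (F3) shows that its probability is
$$m_o^{-1}\,\mathbb E_\Lambda\big[\kappa^\Lambda P_o^{\phi^\Lambda}(\mathcal O)\big].$$
The integrand is a continuous function of finitely many Green function entries. When $o\ne o^*$, the block on $[o]$ has determinant at least $\beta_o^{-2}$, so it stays invertible in the limit. By the last assertion of (F3), the $\kappa^\Lambda$ are uniformly integrable. Letting $\Lambda\uparrow V$ gives the mixture.

The total jump rate $\beta-v/\phi$ is symmetric, and the flow $\phi_{i^*}W_{ij}\phi_j$ is invariant under $(i,j)\mapsto(j^*,i^*)$. This gives Yaglom reversibility.

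**(iii)** Kill the Markov process at rate $v_i/\phi_i$, which is positive exactly on $[o]$. The total rate at $i$ becomes $\beta_i$, so the expected time at $j$ is $\hat G(o,j)\phi_j/\phi_o$. The killing probability is therefore $(\hat Gv)_o/(Gv)_o$. It equals $1$ exactly when $\psi\equiv0$. It also equals $1$ exactly when the unkilled process is recurrent. ∎

## 4. Estimates for the wired law

In Sections 4 and 5 we work under $\mathbb P^0_\Lambda$ and drop the index $\Lambda$. In Sections 4–6, constants $C$ depend only on $\Delta$ and on named exponents.

Write $\psi=e^{s-\alpha}$ with $s$ symmetric and $\alpha\in\mathcal A$. Both vanish off $\Lambda$. Put
$$c_{ij}=\psi_{i^*}W_{ij}\psi_j=W^\alpha_{ij}e^{s_i+s_j}.$$
The equations $(\beta-W)\psi=0$ at $i$ and $i^*$ give
$$\sum_jc_{ij}=\sum_jc_{ji}=\beta_ie^{2s_i}\qquad(i\in\Lambda).\tag{4}$$

We will use the following fact. If $J$ is convex on $\mathbb R^n$ and $e^{-J}$ is integrable, then contracting by a factor $1/2$ towards a minimizer gives
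$$\int e^{-(J-\min J)/2}\le2^n\int e^{-(J-\min J)}.\tag{5}$$

For symmetric $K\subset\Lambda$, let $I_K,J_K$ be the functions $I,J$ for the parameters $(\check W,\check\eta)$ of (F2). Define the *excess energy*
$$\mathcal H_K=I_K(\beta_K)-\min J_K .$$

**Lemma 1.**

*(a) $\mathbb E[e^{\mathcal H_K/2}\mid\beta_{\Lambda\setminus K}]\le2^{|K|/2}$.*

*(b) There is a function $f$, equal to $e^{-s}-1$ on $K\cup\Lambda^c$, with $\sum_{i,j}c_{ij}(f_i-f_j)^2\le4\mathcal H_K$.*

*(c) $\min J_K\le\mathcal H_K+\frac32\sum_{i\in K}\beta_i$.*

*Proof.* Apply (F1) with $\theta=2^{-1/2}$ and field $2^{-1/2}\check\eta$. It gives
$$\mathbb E[e^{I_K/2}\mid\beta_{\Lambda\setminus K}]=2^{|K\cap V_0|/2}\int e^{-J_K/2}\Big/\int e^{-J_K}.$$
Now (a) follows from (5).

Let $f$ be symmetric on $K$. Extend it so that $f=0$ off $\Lambda$ and $(\beta-W)(\psi f)=0$ on $\Lambda\setminus K$. Using the symmetry on $K$, and then (4),
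$$\langle\psi f,\check H(\psi f)\rangle_K=\sum_{i\in\Lambda}f_i\sum_jc_{ij}(f_i-f_j)=\tfrac12\sum_{i,j}c_{ij}(f_i-f_j)^2.\tag{6}$$
Put $g=e^{-\alpha}$ on $K$. Since $g_ig_{i^*}=1$ and $\check H\psi=\check\eta$,
$$\mathcal H_K\ge I_K-J_K(\alpha)=\tfrac12\langle g-\psi,\check H(g-\psi)\rangle_K .$$
Thus (6) with $f=e^{-s}-1$ proves (b). With $f=2e^{-s}-1$ it gives
$$0\le\langle2g-\psi,\check H(2g-\psi)\rangle_K\le3\sum_K\beta_i+2I_K-4J_K(\alpha),$$
which implies (c). ∎

Part (b) is a form of the classical lower bound on the Donsker–Varadhan functional by the symmetrized Dirichlet form.

From now on assume bounded geometry. The next lemma says that approximate conservation of the flow $W^a$ controls $a$ itself. Write $\mathrm{out}_a(i)=\sum_jW^a_{ij}$ and $\mathrm{in}_a(i)=\sum_jW^a_{ji}$.

**Lemma 2.** *For each $p\ge1$ there are $q\ge1$ and $C$ with the following property. On any probability space, let $a\in\mathcal A$ vanish off $\Lambda$, and let $\xi\ge0$ satisfy*
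$$\mathrm{in}_a(i)\le4\,\mathrm{out}_a(i)+\xi_i\qquad(i\in\Lambda).$$
*Then $\max_xE\,e^{p|a_x|}\le C\max_{z\in\Lambda}E(1+\xi_z/\lambda)^q$.*

*Proof.* Set $\xi=0$ off $\Lambda$ and $L_x=\max_{d(x,z)\le3\Delta}\log(2+\xi_z/\lambda)$. We claim that, for a large constant $C_1$:

> If $A=|a_x|\ge C_1L_x$, then $|a_z|\ge2A$ for some $z$ with $d(x,z)\le3\Delta$.

On one of the short paths between $x$ and $x^*$, some edge $(i,j)$ has $a_i-a_j\ge2A/\Delta$. Replacing it by $(j^*,i^*)$ if necessary, we may assume $a_j<0$. Starting from this edge, follow the outgoing edge of largest $W^a$-weight $2\Delta$ times.

We check inductively that the $k$-th edge, for $0\le k\le2\Delta$, has weight at least
$$\lambda\Delta^{-1}(8\Delta)^{-k}e^{2A/\Delta}.$$
For large $C_1$ this number exceeds both $2\lambda e^{L_x}$ and $\lambda\Delta e^{A/\Delta}$. The second bound shows that $a$ drops by at least $A/\Delta$ along the edge. So $a$ stays negative, and the head of the edge lies in $\Lambda$. The first bound and the hypothesis then show that the next edge is lighter by a factor at most $8\Delta$. At the end $a\le-2A$, which proves the claim.

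Since $a$ has finite support, iteration of the claim must stop. Hence $|a_x|>t$ implies that, for some $k\ge0$ and some $z$ with $d(x,z)\le3\Delta(k+1)$,
$$\log(2+\xi_z/\lambda)>2^kt/C_1.$$
With $q=2pC_1$, a union bound and Markov's inequality give
$$P(|a_x|>t)\le\max_zE(2+\xi_z/\lambda)^q\sum_{k\ge0}C^{k+1}e^{-2p2^kt}.$$
The sum is at most $Ce^{-2pt}$ for $t\ge1$. ∎

**Existence of wired limits.** Sample $a$ from $\nu_\Lambda$ and let $i\in\Lambda\setminus V_0$. Let $h_i$ be $J(a)$ minus its minimum over the coordinate $a_i=-a_{i^*}$. By (5), $\nu_\Lambda(e^{h_i/2})\le2$.

Adding $\log2$ to this coordinate changes $J$ by at most $\frac32\mathrm{out}_a(i)-\frac38\mathrm{in}_a(i)$. Hence $\mathrm{in}_a(i)\le4\,\mathrm{out}_a(i)+\frac83h_i$. At $i\in V_0$, inflow equals outflow.

Lemma 2 now bounds all exponential moments of $|a_x|$, uniformly in $\Lambda$. So wired limits exist and are integrable. They are Gibbs measures because the conditional laws depend continuously on finitely many coordinates.

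**Moments of $\beta$.** For $i\in\Lambda$, let $K_i=\{z\in\Lambda:d(z,[i])\le1\}$ and $\mathcal H_i=\mathcal H_{K_i}$. Put $Q(t)=e^t+e^{-t}-2$. Lemma 1(b) and (4) give
$$\sum_j(W^\alpha_{ij}+W^\alpha_{ji})Q(s_j-s_i)\le4\mathcal H_i,\qquad\beta_i=\sum_jW^\alpha_{ij}e^{s_j-s_i}=\sum_jW^\alpha_{ji}e^{s_j-s_i}.$$
Since $e^t\le2+Q(t)$ and $1\le2e^t+2Q(t)$, we obtain
$$\beta_i\le2\,\mathrm{out}_\alpha(i)+4\mathcal H_i,\qquad\mathrm{in}_\alpha(i)\le4\,\mathrm{out}_\alpha(i)+16\mathcal H_i.\tag{7}$$
By Lemmas 1 and 2, for each fixed $\lambda$,
$$\sup_{\Lambda}\sup_{i\in\Lambda}\mathbb E^0_\Lambda\beta_i^p<\infty\qquad\text{for every }p\ge1.\tag{8}$$
If $\nu_{\Lambda_n}\to\nu$, then (F4) shows that $\beta$ under $\mathbb P^0_{\Lambda_n}$ converges in law to the field of Theorem A. That field therefore satisfies the same bounds.

## 5. Transience: proof of Theorem B(a)

As in [DSZ], we bound fluctuations by effective resistances. The new point is that the resulting inequality for the second negative moment of $\psi$ is linear, so no induction on scales is needed.

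**The reversible case.** Suppose for this paragraph that $*$ is the identity. By (F2) with $K=\{x\}$, the variable $\psi_x$ is conditionally inverse Gaussian with mean $1$ and shape $\check\eta$. Its first two negative moments are $1+1/\check\eta$ and $1+3/\check\eta+3/\check\eta^2$. Thus
$$\mathbb E\psi_x^{-2}=1+3\,\mathbb E\big[(\check\eta\psi_x)^{-1}\big].$$
By (6), $(\check\eta\psi_x)^{-1}$ is the resistance from $x$ to $\Lambda^c$ for the conductances $W_{ij}\psi_i\psi_j$.

Let $R_W$ be the supremum of the resistances to infinity for the conductances $W$, and let $M=\max_x\mathbb E\psi_x^{-2}<\infty$. Thomson's principle and Cauchy–Schwarz give $M\le1+3R_WM$. So the VRJP is transient when $R_W<1/3$. On $\mathbb Z^3$ this holds for constant weights $W\ge0.76$.

**The general case.** We must also control $\alpha$. Hölder's inequality would destroy the linearity, so we estimate $\alpha$ under the measure tilted by
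$$F_x=e^{-2s_x}=(\psi_x\psi_{x^*})^{-1}.$$
Assume $\lambda\ge2$, and put
$$\Gamma_i=2+\mathcal H_i+\max\{\beta_z:z\in\Lambda,\ d(z,K_i)\le\Delta\}.$$

**Lemma 3.** *For all $i,x\in\Lambda$, we have $F_x\le\Gamma_i^C\,\mathbb E[F_x\mid\beta_{\Lambda\setminus K_i}]$.*

*Proof.* Fix a configuration $\beta$, and write $K=K_i$ and $\Gamma=\Gamma_i(\beta)$. Let $\beta'$ be obtained by resampling $\beta_K$ from its conditional law, and let $G'$ be its Green function on $\Lambda$.

*Step 1.* Sample $a$ on $K$ with density proportional to $e^{-J_K}$. By Lemma 1(c) and (5), $J_K(a)\le C\Gamma$ with probability at least $0.9$.

For $j\in K\setminus V_0$, take a short path from $j$ to $j^*$, stopped if it leaves $\Lambda$, and cut it at its visits to $K$. By the path expansion, a piece from $k$ to $k'$ gives $\check W_{kk'}\ge\Gamma^{-C}$. A final piece from $k$ to $\Lambda^c$ gives $\check\eta_k\ge\Gamma^{-C}$.

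On the event $J_K(a)\le C\Gamma$, these bounds give $e^{a_k-a_{k'}}\le\Gamma^C$ and $e^{a_k}\le\Gamma^C$ respectively. Multiplying along the path yields $e^{a_j}\le\Gamma^C$ for all $j\in K$.

*Step 2.* Take $\varepsilon=\Gamma^{-C}$ with $C$ large. Applying (F1) with field $\check\eta+\varepsilon1_K$ gives
$$E\,e^{-\frac12\varepsilon^2\langle1_K,G'1_K\rangle}\ge E\,e^{-\varepsilon\sum_Ke^{a_j}}\ge0.8 .$$
So with probability at least $0.8-e^{-1}>0.4$, we have $G'(k,k)\le2\varepsilon^{-2}$ for all $k\in K$.

*Step 3.* Consider any nonsingular M-matrix with inverse $G$, and let $\psi=G\eta$. Raising its $k$-th diagonal entry by $\delta$ decreases $G$ and changes $\psi$ to
$$\psi-\frac{\delta\,G(\cdot,k)\psi_k}{1+\delta G(k,k)}.$$
This is nonnegative for all $\delta$, so $G(\cdot,k)\psi_k\le G(k,k)\psi$. The new vector is therefore at least $\psi/(1+\delta G(k,k))$.

Raise the entries of $\beta'$ one at a time to $\beta\vee\beta'$. We get
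$$\psi(\beta)\ge\psi(\beta\vee\beta')\ge\psi(\beta')\prod_{k\in K}\big(1+\Gamma G'(k,k)\big)^{-1}.$$
On the event of Step 2 this gives $F_x(\beta)\le\Gamma^CF_x(\beta')$. Take the expectation over $\beta'$. ∎

Keeping a single path from $x$ to $\Lambda^c$ bounds $1/\psi_x$ by a polynomial in $\beta$. So, for fixed $\Lambda$, $F_x$ has all moments by (8). Define $d\tilde{\mathbb P}_x=F_x\,d\mathbb P/\mathbb EF_x$.

**Lemma 4.** *For $x\in\Lambda$, we have $\tilde{\mathbb E}_x\mathcal H_x\le C\log\lambda$ and $\tilde{\mathbb E}_xe^{2|\alpha_x|}\le C$.*

*Proof.* Take $q$ from Lemma 2 with $p=2$. Put $N=2+\max_i\|\mathcal H_i\|_q$, with norms taken under $\tilde{\mathbb P}_x$. By Cauchy–Schwarz, $N$ is finite. Inequalities (7) hold pointwise, so Lemma 2 applies under $\tilde{\mathbb P}_x$ and gives
$$\max_z\tilde{\mathbb E}_xe^{2|\alpha_z|}\le C(1+N/\lambda)^q,\qquad\max_i\tilde{\mathbb E}_x\Gamma_i\le C\lambda N^q.\tag{9}$$
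Lemmas 3 and 1(a) give $\tilde{\mathbb E}_x[e^{\mathcal H_i/2}\Gamma_i^{-C}]\le C$. Thus $\mathcal H_i-2C\log\Gamma_i$ has a uniformly exponential upper tail. By Markov's inequality, so does $\log\Gamma_i-\log\tilde{\mathbb E}_x\Gamma_i$. Consequently
$$N\le C+C\max_i\log\tilde{\mathbb E}_x\Gamma_i\le C(\log\lambda+\log N).$$
Hence $N\le C\log\lambda$. Insert this in (9). ∎

**Closing the inequality.** Let $M=\max_{x\in V}\mathbb EF_x<\infty$. Since $\psi_z^{-2}=F_ze^{2\alpha_z}$, Lemma 4 gives $\mathbb E\psi_z^{-2}\le CM$ for all $z$. By Cauchy–Schwarz, $\mathbb E[1/c_e]\le CM/\lambda$ for every $e\in E$.

Fix $x\in\Lambda$ and a deterministic unit flow $\vartheta$ from $x$ to infinity with $\sum_e\vartheta_e^2\le R$. Orient each undirected edge so that it belongs to $E$. The function $f$ of Lemma 1(b) for $K_x$ has finite support, so $f_x=\sum\vartheta_{ij}(f_i-f_j)$. Hence
$$F_x\le2+2f_x^2\le2+8\mathcal H_x\sum_e\vartheta_e^2/c_e .$$
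By Lemma 4, the event $\{\mathcal H_x\le C\log\lambda\}$ has $\tilde{\mathbb P}_x$-probability at least $1/2$. Integrating over this event gives
$$M\le4+CR\,\frac{\log\lambda}{\lambda}\,M .$$
For $\lambda\ge\lambda_1(\Delta,R)$ we conclude that $M\le8$. So $\mathbb E^0_\Lambda(\psi^\Lambda_x)^{-2}\le C$, uniformly in $x$ and $\Lambda$.

**Infinite volume.** Let $\nu_{\Lambda_n}\to\nu$. By (F4), the triples $(\beta,G^{\Lambda_n},\psi^{\Lambda_n})$ under $\mathbb P^0_{\Lambda_n}$ are tight. A limit point $(\beta,G',\psi')$ satisfies (1), and $G'\ge\hat G$ entrywise.

Let $(\beta,\psi)$ be the pair of Theorem A. The measures (3) for the two constructions agree, so
$$\mathbb E[e^{-t\psi_x}\mid\beta]\le\mathbb E[e^{-t\psi_x'}\mid\beta].$$
Integrating against $t\,dt$ gives $\mathbb E\psi_x^{-2}\le\mathbb E(\psi_x')^{-2}\le C$. Thus $\psi>0$ a.s., and Theorem A(iii) gives transience. ∎

## 6. Small weights: proof of Theorem B(b)

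We use the fractional moment method of [AM], applied to the VRJP in [CZ]. Here the small factor comes from a Peierls estimate for the Gibbs measure.

Classes form a graph of degree at most $2\Delta$. For a class $p$, write $|a_p|$ for the common value of $|a_i|$ on $p$. Put $\tau_p=\lambda e^{2|a_p|}$ and $L=\log(1/\lambda)$.

**Lemma 5.** *For small $\lambda$ and every finite connected set $S$ of classes, $\nu\big[\prod_{p\in S}\tau_p^{1/4}\big]\le(C/L)^{|S|}$.*

*Proof.* By Fatou's lemma it suffices to treat $\nu_\Lambda$ with $\Lambda$ containing $S$. Let $S^+$ consist of $S$ and all classes with $\tau>1$ that are joined to $S$ through such classes. Fix a possible value $T$ of $S^+$. On $\{S^+=T\}$, all outer neighbours of $T$ have $\tau\le1$. Condition on an exterior configuration with this property.

We have $W^a_{ij}\le\Delta\sqrt{\tau_{[i]}\tau_{[j]}}$. For a two-point class, the interval $\{\tau_p\le1\}$ has length $L$. So the conditional partition function is at least $e^{-C|T|}L^{n}$, where $n$ is the number of two-point classes in $T$.

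For the numerator, bound $1_{\tau_p>1}$ by $\tau_p^{1/4}$ on $T\setminus S$, and keep only the energy of the edges $(i,i^*)$. Each two-point class contributes at most
$$\int\tau_p^{1/4}e^{-\tau_p/(2\Delta)}\,da_p\le C.$$
Each one-point class contributes $\lambda^{1/4}\le4/L$.

Thus $T$ contributes at most $(C/L)^{|T|}$. There are at most $C^k$ connected sets of size $k$ containing a given class. Summing over $T$ proves the lemma. ∎

Decompose the path expansion of $\psi_o^\Lambda$ at successive last exits from classes. This gives
$$\psi_o^\Lambda\le\sum_{(p_0,\dots,p_n)}e^{|a_{p_n}|}\prod_{k<n}(2\lambda\Delta\,g_k).\tag{10}$$
The sum runs over self-avoiding paths of classes from $[o]$, stopped on leaving $\Lambda$. Here $\Lambda_k=\Lambda\setminus(p_0\cup\dots\cup p_{k-1})$ and $g_k=\langle1_{p_k},G^{\Lambda_k}1_{p_k}\rangle$.

For every bounded $\Phi\ge0$ depending on $(\beta_{\Lambda_{k+1}},a_{\Lambda_k^c})$,
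$$\mathbb E_{\Lambda_k}\Big[\Phi\,e^{-t\langle1_{p_k},\psi^{\Lambda_k}\rangle-t^2g_k/2}\Big]=\mathbb E_{\Lambda_{k+1}}\Big[\Phi\,e^{-t\sum_{i\in p_k}e^{a_i}}\Big].$$
Indeed, (F4) gives this when $\Phi$ is an exponential in $\beta$ times a function of $a$, and these functions determine the measures. It follows that
$$\mathbb E_{\Lambda_k}\big[\Phi\,(1-e^{-t^2g_k/2})\big]\le\mathbb E_{\Lambda_{k+1}}\big[\Phi\,(1-\exp(-2te^{|a_{p_k}|}))\big].$$
Integrating against $t^{-3/2}dt$ yields
$$\mathbb E_{\Lambda_k}[\Phi\,g_k^{1/4}]\le C\,\mathbb E_{\Lambda_{k+1}}[\Phi\,e^{|a_{p_k}|/2}],$$
and this extends to all $\Phi\ge0$ by monotone convergence.

Raise (10) to the power $1/4$ and apply this inequality for $k=0,\dots,n-1$. With Lemma 5 we get
$$\mathbb E_\Lambda(\psi_o^\Lambda)^{1/4}\le\lambda^{-1/4}\sum_{(p_0,\dots,p_n)}C^n\,\nu\Big[\prod_{k\le n}\tau_{p_k}^{1/4}\Big]\le\lambda^{-1/4}\sum_{n\ge n_\Lambda}(C/L)^n,$$
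where $n_\Lambda$ is the class distance from $[o]$ to $\Lambda^c$. For small $\lambda$ this tends to $0$ as $\Lambda\uparrow V$. Hence $\psi\equiv0$. ∎

## 7. Recurrent graphs: proof of Theorem B(c)

Constants may now depend on $\lambda$ and on the graph. It suffices to show $\psi_o=0$ for one $o\in V_0$. Let $\Lambda$ be the ball $B(o,L)$, which is symmetric, and let $K=\Lambda\cap V_0$. Work under $\mathbb P_\Lambda$, and condition on $\mathcal F=\sigma(\beta_{\Lambda\setminus K},a_{\Lambda^c})$.

By (F2), $\beta_K$ then has the law $\rho^{\check W,\check\eta}$ of a reversible model. Fix a finitely supported $f$ with $f_o=1$, and put
$$\mathcal E=\tfrac12\sum_{x,y\in K}\check W_{xy}(f_x-f_y)^2+\sum_{x\in K}\check\eta_xf_x^2 .$$

**Step 1.** We have
$$\mathbb E_\Lambda\big[\psi_o^\Lambda/G^\Lambda(o,o)\mid\mathcal F\big]\le\mathcal E.\tag{11}$$
This follows an argument of Poudevigne [P]. In the reversible model, $1/(\beta_z-\check W_{zz})$ is inverse Gaussian with mean $1/(\check\eta_z+\sum_{y\ne z}\check W_{zy})$ [SZ].

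Eliminate a vertex $z\ne o$ by (F2). The new parameters are affine in this variable. Their means are those of the star–mesh transformation at $z$, which does not increase $\mathcal E$. Once only $o$ remains, $\mathcal E$ equals the remaining field, which is $\psi_o^\Lambda/G^\Lambda(o,o)$. This proves (11).

**Step 2.** Consider the chain with transition probabilities $W_{ij}\psi^\Lambda_j/(\beta_i\psi^\Lambda_i)$, stopped outside $\Lambda$. Every edge lies on a closed walk $i\to j\leadsto j^*\to i^*\leadsto i$ of length at most $2\Delta+2$. Along a closed walk in $\Lambda$, the product of the transition probabilities is $\prod W/\prod\beta$. This product bounds each of them from below.

Suppose $B(x,2r)\subset\Lambda$ and $r$ is large. By the infinite-volume form of (8) and polynomial growth, $\beta\le r^\varepsilon$ on this ball, except with probability $C_{k,\varepsilon}r^{-k}$ for any $k$. For small $\varepsilon$, the chain then hits $V_0$ within $C$ steps with probability at least $r^{-1/2}/C$, from every point of $B(x,r)$.

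Therefore the mean probability of travelling distance $r$ from $x$ before the next visit to $V_0$ is at most $C_kr^{-k}$.

**Step 3.** Let $\Pi(x,\cdot)$ be the law of the next visit to $K\cup\Lambda^c$. The path expansion gives
$$\check W_{xy}^2=\beta_x\beta_y\Pi(x,y)\Pi(y,x),\qquad\check\eta_x=\beta_x\psi_x^\Lambda\,\Pi(x,\Lambda^c).$$
By Step 2 and tightness, the second term of $\mathcal E$ tends to $0$ in probability as $L\to\infty$.

For large $L$ and $x\in K\cap\operatorname{supp}f$, Step 2 with $r=d(x,y)/4$ and Cauchy–Schwarz give $\mathbb E_\Lambda\check W_{xy}\le C_kd(x,y)^{-k}$ for $y\ne x$. Bound $(f_x-f_y)^2$ along a geodesic and use polynomial growth. The first term of $\mathcal E$ then has mean at most $C\sum_{(i,j)\in E}(f_i-f_j)^2$.

On a recurrent graph this sum can be made arbitrarily small. Since $G^\Lambda(o,o)$ is tight, (11) shows that $\psi_o^\Lambda\to0$ in probability. ∎

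## 8. Proof of Theorem C

**Continuity.** Under $P_i^u$, condition on the jump chain. Fix a two-point class $p=\{j,j^*\}$. Its two vertices have the same total jump rate $\beta_p$. So the cumulative times $0=r_0<r_1<\cdots$ spent in $p$ after successive visits form a Poisson process. These processes are independent for different classes.

Let $\epsilon_k=\pm1$ record whether the $k$-th visit is to $j$ or to $j^*$. Then
$$B_j^\sigma(\infty)=\frac12\sum_{k\ge1}\epsilon_k\log\frac{\sigma_p+r_k}{\sigma_p+r_{k-1}}.$$
Apply Abel's test with the multiplier $(1+r)/(\sigma_p+r)$ to the integral defining $B_j^1(\infty)$. It shows that $B_j^\sigma(\infty)$ is continuous in $\sigma_p$ and tends to $0$ as $\sigma_p\to\infty$.

Let $k=k_p$ be the first index with $\epsilon_k\ne\epsilon_{k+1}$. Then
$$B_j^\sigma(\infty)=\epsilon_k\log(\sigma_p+r_k)+R_p(\sigma),$$
where $R_p$ is continuous and does not involve $r_k$. Given all the other times, $r_k$ is uniform on $(r_{k-1},r_{k+1})$. With $y_p=\exp(\epsilon_k(b_j-R_p(\sigma)))$, a density is therefore
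$$f_i^u(\sigma,b)=E_i^u\prod_p\frac{y_p\,1\{r_{k-1}<y_p-\sigma_p<r_{k+1}\}}{r_{k+1}-r_{k-1}}.$$

The integrand is at most $\prod_p(\sigma_p+r_{k+1})/(r_{k+1}-r_{k-1})$. This bound has mean $E_i^u\prod_p(\sigma_p\beta_p+k_p)$, which is locally bounded in $(u,\sigma)$.

At any fixed $(\sigma,b)$ the integrand is a.s. continuous. Indeed, equality in one of the indicators has probability zero, as one sees by varying the time of a later sign change. Dominated convergence proves that $f$ is continuous in $(\sigma,b)$.

**Positivity.** The Markov property gives
$$f_i^u(\sigma,b)=E_i^u\,f_{Z_t}^u\big(\sigma(t),b-B^\sigma(t)\big)\tag{12}$$
for almost every $b$, and hence for every $b$ by continuity.

Fix $(\sigma,b)$. Since $B^{\sigma'}(\infty)\to0$ as $\sigma'\to\infty$, there are $\sigma'>\sigma$ and $b'\in\mathcal A$ such that $f_i^u(\sigma',b-b')>0$ and $|b'_j|<\frac12\log(\sigma_j'/\sigma_j)$ for all $j$.

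Choose a path from $i$ to $i$ which, in the clock $\int dt/\sigma_{Z_t}(t)$, spends time $\frac12\log(\sigma_j'/\sigma_j)+b_j'>0$ at each $j$. At its end, $(\sigma(t),B^\sigma(t))=(\sigma',b')$. Nearby paths have positive probability, so (12) gives $f_i^u(\sigma,b)>0$.

**Formula (2).** For the randomized process we have $a=\frac12(U-U^*)-B^1(\infty)$, because $B^1$ is $\frac12(T-T^*)$ in the clock of $Z$. Given $U=u$, the law of $Z$ is $P_o^u$ [ST, Theorem 4.2].

Integrate (2) against a bounded measurable function $g(u)$ of compact support. As in [ST], Bayes' formula and the Markov property give the resulting identity for almost every $a$. Its right side is continuous in $a$, by the bounds above. It remains to show that its left side is continuous too.

Let $h_j(T)$ be the mean of $g(U)$ for the ⋆-VRJP started at $j$ with initial local times $T\in\mathbb R^V$, where $U$ is the limit of the centred local times. The law of the first $m$ jumps and holding times has a density that is continuous in $T$. By Scheffé's lemma, this law is continuous in total variation.

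On the event that the first $m$ positions cover $V$, the accumulated local time is absolutely continuous on $\mathbb R^V$. Translations are continuous in $L^1$, so the Markov property at the $m$-th jump gives
$$\limsup_{T'\to T}|h_j(T')-h_j(T)|\le2\|g\|_\infty\,P_{j,T}(\text{the first $m$ positions do not cover }V).$$
The right side tends to $0$ as $m\to\infty$, because every local time diverges. So $h_j$ is continuous.

Finally,
$$E_o^{W^a}[g(U);\mathcal O]=E_o^{W^a}\big[h_{Z_t}\big(a+\tfrac12\log\sigma(t)+B^1(t)\big);\mathcal O\big].$$
The law of $Z_{[0,t]}$ is continuous in $a$ in total variation, again by Scheffé's lemma. This expression is therefore continuous in $a$, and (2) holds for every $a$. ∎

## References

- [ACK] O. Angel, N. Crawford, G. Kozma, Localization for linearly edge reinforced random walks, *Duke Math. J.* 163 (2014).
- [AM] M. Aizenman, S. Molchanov, Localization at large disorder and at extreme energies: an elementary derivation, *Comm. Math. Phys.* 157 (1993).
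- [B] S. Bacallado, Bayesian analysis of variable-order, reversible Markov chains, *Ann. Statist.* 39 (2011).
- [BHS] R. Bauerschmidt, T. Helmuth, A. Swan, Dynkin isomorphism and Mermin–Wagner theorems for hyperbolic sigma models and recurrence of the two-dimensional vertex-reinforced jump process, arXiv:1802.02077.
- [BST] S. Bacallado, C. Sabot, P. Tarrès, The ⋆-edge-reinforced random walk, arXiv:2102.08984.
- [CZ] A. Collevecchio, X. Zeng, A note on recurrence of the vertex reinforced jump process and fractional moments localization, arXiv:1804.02739.
- [DS] M. Disertori, T. Spencer, Anderson localization for a supersymmetric sigma model, *Comm. Math. Phys.* 300 (2010).
- [DSZ] M. Disertori, T. Spencer, M. Zirnbauer, Quasi-diffusion in a 3D supersymmetric hyperbolic sigma model, *Comm. Math. Phys.* 300 (2010).
- [KP] G. Kozma, R. Peled, Power-law decay of weights and recurrence of the two-dimensional VRJP, *Electron. J. Probab.* 26 (2021).
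- [P] R. Poudevigne-Auboiron, Monotonicity and phase transition for the VRJP and the ERRW, *J. Eur. Math. Soc.*
- [S11] C. Sabot, Random walks in random Dirichlet environment are transient in dimension $d\ge3$, *Probab. Theory Related Fields* 151 (2011).
- [S21] C. Sabot, Polynomial localization of the 2D-vertex reinforced jump process, *Electron. Commun. Probab.* 26 (2021).
- [S26] C. Sabot, The $H^{2|2}$-model and the Anderson model with Cauchy potential: similarities and a conjectured relation, arXiv:2611.27863.
- [ST] C. Sabot, P. Tarrès, The ⋆-vertex-reinforced jump process, arXiv:2102.08988 (numbering of the version containing Parts I–III).
- [ST15] C. Sabot, P. Tarrès, Edge-reinforced random walk, vertex-reinforced jump process and the supersymmetric hyperbolic sigma model, *J. Eur. Math. Soc.* 17 (2015).
- [SZ] C. Sabot, X. Zeng, A random Schrödinger operator associated with the vertex reinforced jump process on infinite graphs, *J. Amer. Math. Soc.* 32 (2019).
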